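\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\define}[1]{\textit{#1}}
\newcommand{\folner}{F\o{}lner}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\intd}{\,\mathrm{d}}
\newcommand{\haar}{\mathrm{m}}
\newcommand{\mean}{\mathrm{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\idG}{\mathrm{id}_G}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\condex}[2]{\mathbb{E}({#1}\vert{#2})}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\uc}{UC}
\DeclareMathOperator{\cont}{C}
\DeclareMathOperator{\lp}{L}
\DeclareMathOperator{\fp}{FP}
\DeclareMathOperator{\inc}{I}
\DeclareMathOperator{\dec}{D}

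\begin{document}

\title[Two-Sided Finite Products Sets]{A Short Proof of the Two-Sided Finite Products Theorem for Minimally Almost Periodic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Bergelson, Christopherson, Robertson and Zorin-Kranich: in a minimally almost periodic, locally compact, second countable, amenable group, two-sided dilations of sets of positive density contain two-sided finite products sets.
The magic extensions and characteristic factors of the original proof are replaced by one van der Corput estimate and one linear extremal problem.
\end{abstract}

\maketitle

\section{Introduction}

A \define{finite sums set} in $\N$ consists of all sums of finitely many terms, with distinct indices, of some infinite sequence.
Hindman \cite{Hin74} proved that whenever $\N$ is split into finitely many pieces, one of them contains a finite sums set.
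Positive density does not guarantee the same conclusion, as the odd numbers show.
Bergelson and Furstenberg \cite{BF09} found that in amenable groups every failure of this kind is caused by a finite-dimensional representation, and Bergelson, Christopherson, Robertson and Zorin-Kranich \cite{BCRZK16} extended their result to products formed on both sides.
Our purpose is to give a simpler proof of the latter theorem, whose statement requires three definitions.

\begin{definition}
A topological group is \define{WM}, or \define{minimally almost periodic}, if all of its continuous, finite-dimensional, unitary representations are trivial.
\end{definition}

A locally compact WM group is unimodular, because the imaginary powers of the modular function are one-dimensional representations.
By the Peter--Weyl theorem it is either trivial or non-compact.

\begin{definition}
Let $G$ be a locally compact, second countable, unimodular group with Haar measure $\haar$.
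Compact sets $\Phi_N$ of positive measure form a \define{two-sided \folner{} sequence} if
\begin{equation*}
\frac{\haar(g\Phi_N \triangle \Phi_N) + \haar(\Phi_N g \triangle \Phi_N)}{\haar(\Phi_N)} \to 0
\end{equation*}
locally uniformly in $g$.
A set $S \subset G$ is \define{substantial} if it contains $UWU$, where $U$ is an open neighborhood of $\idG$ and $W$ is a measurable set such that $\limsup_N \haar(W \cap \Phi_N)/\haar(\Phi_N) > 0$ for some two-sided \folner{} sequence $\Phi$.
\end{definition}

\begin{definition}
Suppose that the sequence $g_n$ eventually leaves every compact subset of $G$.
For $\alpha = \{k_1 < \cdots < k_m\} \subset \N$ write $\inc_\alpha = g_{k_1} \cdots g_{k_m}$ and $\dec_\alpha = g_{k_m} \cdots g_{k_1}$, with empty products equal to $\idG$.
The \define{two-sided finite products set} $\fp(g_n)$ consists of the elements $\inc_\alpha \dec_\beta$, where $\alpha$ and $\beta$ are disjoint finite subsets of $\N$, not both empty.
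\end{definition}

\begin{theorem}[{\cite[Theorem~1.15]{BCRZK16}}]
\label{thm:main}
If $G$ is a non-trivial, locally compact, second countable, amenable, WM group and $S \subset G$ is substantial, then $S$ contains a two-sided finite products set.
\end{theorem}

(The trivial group, in which no sequence leaves every compact set, is tacitly excluded in \cite{BCRZK16}.)
Theorem~\ref{thm:main} follows by induction once one knows that correlations of the form
\begin{equation}
\label{eq:correlation}
c(g) = \int f(x) f(gx) f(xg) \intd\mu(x)
\end{equation}
are positive for almost all $g$, in the sense of density.
In \cite{BCRZK16} this is shown by computing the limit of $c$.
The computation uses relatively almost periodic functions, their behavior in product systems, and three results of Chu and Zorin-Kranich \cite{CZK15}: the existence of ergodic magic extensions (a notion due to Host \cite{Hos09}), a description of the characteristic factors, and the almost periodicity of the resulting correlation function.
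The ergodicity it needs comes from a correspondence principle that changes the averaging sequence at every step of the induction.

Related results have since been obtained in other ways.
Bergelson, Robertson and Zorin-Kranich \cite{BRZK17} bound $c$ from below along minimal idempotent ultrafilters; this does not give Theorem~\ref{thm:main} directly, since a set of positive density may belong to no such ultrafilter.
For finite quasirandom groups, Austin \cite{Aus16b} and Zorin-Kranich \cite{ZK15} treat the corresponding correlations using regularity lemmas.
Bowen \cite{Bow24} finds monochromatic sets $\{x,y,xy,yx\}$ in amenable groups by a combinatorial argument.

We never compute the limit of $c$.
Instead we fix one ergodic invariant mean on $G$ and prove two things about it.
First, $c$ is almost everywhere unchanged by translations, and is therefore almost everywhere constant (Proposition~\ref{prop:constant}).
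Second, the mean of $c$ is positive (Proposition~\ref{prop:positive}).
For the latter we maximize a linear functional over extensions of the system and observe that, were the mean of $c$ too small, deleting a single ``rectangle'' would improve on the supremum.
Only standard functional analysis and conditional expectations are needed.
The price is a factor of $4^{-4}$ in the lower bound $(\int f \intd\mu)^4$ of \cite[Corollary~4.9]{BCRZK16}, which is irrelevant to Theorem~\ref{thm:main}.

Several ingredients are borrowed.
The division into concentration and positivity on average appears in \cite{ZK15}, and the inner product calculation in Proposition~\ref{prop:constant} is the usual one from \cite{BMZ97}.
Using Furstenberg's self-joining \cite{Fur77} as an extension, and optimizing over extensions, are ideas of Austin \cite{Aus10,Aus16a}; that a near-optimal ergodic extension can stand in for an inverse limit was noticed in \cite{BRZK17}.
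Rectangles avoided by a corner-free set go back to Ajtai and Szemer\'edi \cite{AS74}.
Lemma~\ref{lem:split} combines an analogue of Gowers's mixing inequality \cite{Gow08} with a crude form of an inequality of Chu \cite[Lemma~1.6]{Chu11}; similar calculations occur in \cite{CZK15,Aus16b}.
The final induction is that of \cite{BF09,BCRZK16}.

Section~\ref{sec:prelim} collects what we need about invariant means.
Section~\ref{sec:fc} passes from substantial sets to functions, and Section~\ref{sec:WM} contains the two propositions and the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:prelim}

From now on $G$ is as in Theorem~\ref{thm:main}.
Functions and Hilbert spaces are real, and a \define{measure} on a compact Hausdorff space is a Radon probability measure.

\subsection{Systems}

A \define{system} is a compact Hausdorff space $X$ with a left action and a right action of $G$ that are jointly continuous and commute with each other.
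For a function $\phi$ on $X$, or on $G$, put $(l_g\phi)(x) = \phi(g^{-1}x)$ and $(r_g\phi)(x) = \phi(xg)$.
A measure $\mu$ on $X$ is \define{invariant} if both actions preserve it.
In that case $g \mapsto l_g$, $g \mapsto r_g$ and $g \mapsto l_g r_g$ are orthogonal representations of $G$ on $\lp^2(\mu)$.
They are strongly continuous, because they are so on the dense subspace $\cont(X)$.

The invariant measures form a weak$^*$ compact, convex set, whose extreme points are called \define{ergodic}.
If $\mu$ is ergodic, then every element of $\lp^2(\mu)$ fixed by $l$ and $r$ is constant, since otherwise conditioning on a superlevel set and on its complement would decompose $\mu$.
We obtain ergodic measures from the Krein--Milman theorem, in the following form: a continuous affine function on a non-empty, compact, convex subset of a locally convex space attains its maximum at an extreme point.

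\subsection{Invariant means}

Let $\uc(G)$ consist of the bounded functions $\phi$ on $G$ for which $\|l_g\phi - \phi\|_\infty$ and $\|r_g\phi - \phi\|_\infty$ tend to $0$ as $g \to \idG$.
This is a closed, translation-invariant algebra containing the constants and the compactly supported continuous functions.
We identify it with $\cont(\Omega)$, where $\Omega$ is its Gelfand spectrum.
Left and right multiplication extend to $\Omega$, and they make it a system because $l_g\phi$ and $r_g\phi$ depend continuously on $g$ in the supremum norm.

A \define{mean} is a positive linear functional $\mean$ on $\uc(G)$ with $\mean(1) = 1$, or equivalently a measure on $\Omega$.
Thus we may speak of invariant means, of ergodic means and of the space $\lp^2(\mean)$.
We also write $\mean_g\, \phi(g)$ for $\mean(\phi)$.
An invariant mean vanishes on compactly supported functions, because $G$ is not compact and so such a function has infinitely many translates with disjoint supports.

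\subsection{Matrix coefficients}

The WM hypothesis will be used through the following classical fact (cf.\ \cite{Dye65}).

\begin{lemma}
\label{lem:wm}
Let $\mean$ be an invariant mean, let $\pi$ be a strongly continuous orthogonal representation of $G$, and let $P$ be the orthogonal projection onto the fixed vectors.
For any vectors $u,v$ the function $g \mapsto \ip{\pi_g u}{v}$ belongs to $\uc(G)$ and is equal in $\lp^2(\mean)$ to the constant $\ip{Pu}{v}$.
\end{lemma}
\begin{proof}
Membership in $\uc(G)$ follows from strong continuity.
Replacing $u$ by $u - Pu$, we may assume that $Pu = 0$.
Define a positive operator $K$ by
\begin{equation*}
\ip{Kv}{w} = \mean_g\, \ip{\pi_g u}{v}\ip{\pi_g u}{w}.
\end{equation*}
We must show that $K = 0$.
Invariance of $\mean$ implies that $K$ commutes with $\pi$.
By Bessel's inequality $K$ has trace at most $\|u\|^2$, so it is compact.
If $K \ne 0$, then it has a non-zero eigenvalue, whose eigenspace is finite-dimensional and $\pi$-invariant.
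Complexifying and using that $G$ is WM, we see that this eigenspace consists of fixed vectors.
But $K$ annihilates every fixed vector, since $Pu = 0$.
\end{proof}

\section{The correspondence principle}
\label{sec:fc}

The following lemma lets us work in the single system $\Omega$, with a single mean, throughout the proof of Theorem~\ref{thm:main}.

\begin{lemma}
\label{lem:fc}
For every substantial set $S$ there are an ergodic mean $\mean$ and a function $f \in \uc(G)$ such that $0 \le f \le \ind{S}$ and $\mean(f) > 0$.
\end{lemma}
\begin{proof}
Let $U$, $W$ and $\Phi$ witness that $S$ is substantial.
Take a continuous, compactly supported $\psi : G \to [0,1]$ that vanishes outside $U$ and has $\psi(\idG) = 1$, and put
\begin{equation*}
f(x) = \sup \{ \psi(y)\psi(z) : y,z \in G,\ x \in yWz \}.
\end{equation*}
Then $\ind{W} \le f \le \ind{UWU}$.
Moreover $\|l_g f - f\|_\infty \le \|l_g\psi - \psi\|_\infty$ and $\|r_g f - f\|_\infty \le \|r_g\psi - \psi\|_\infty$, so $f \in \uc(G)$.

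Averaging over $\Phi_N$ defines a mean.
Take a weak$^*$ cluster point of these means along a subsequence on which $\haar(W \cap \Phi_N)/\haar(\Phi_N)$ has a positive limit.
It is invariant by the \folner{} property, and it is positive on $f$.
By the Krein--Milman theorem some ergodic mean is also positive on $f$.
\end{proof}

\section{Large sets in WM groups}
\label{sec:WM}

Fix an ergodic mean $\mean$.
We begin with Furstenberg's self-joining.
Given a system $Y$, we make $Y^3$ into a system by setting
\begin{equation}
\label{eq:actions}
h(y_0,y_1,y_2) = (hy_0,\, y_1,\, hy_2h^{-1}),
\qquad
(y_0,y_1,y_2)k = (y_0k,\, k^{-1}y_1k,\, y_2).
\end{equation}
Note that the left action fixes $y_1$, the right action fixes $y_2$, and the projection to $y_0$ commutes with both actions.

\begin{lemma}
\label{lem:joining}
Let $\nu$ be an invariant measure on $Y$.
For $F \in \cont(Y^3)$ the function $A_F(g) = \int F(y,gy,yg) \intd\nu(y)$ belongs to $\uc(G)$.
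The formula $\int F \intd\nu' = \mean(A_F)$ defines an invariant measure $\nu'$ on $Y^3$ whose projection to $y_0$ is $\nu$.
\end{lemma}
\begin{proof}
We have $h(y,gy,yg)k = (y',g'y',y'g')$, where $y' = hyk$ and $g' = k^{-1}gh^{-1}$.
Since $\nu$ is invariant, replacing $F$ by $F(h \cdot k)$ therefore replaces $A_F(g)$ by $A_F(k^{-1}gh^{-1})$.
As $F(h \cdot k) \to F$ uniformly when $h,k \to \idG$, it follows that $A_F \in \uc(G)$.
Invariance of $\nu'$ follows from that of $\mean$, and the last assertion is clear.
\end{proof}

In the next two propositions $X$ is a system with an ergodic measure $\mu$, the function $f : X \to [0,1]$ is continuous, and $c$ is given by \eqref{eq:correlation}.
By Lemma~\ref{lem:joining} we have $c \in \uc(G)$.

\begin{proposition}
\label{prop:constant}
The function $c$ is constant as an element of $\lp^2(\mean)$.
\end{proposition}
\begin{proof}
Since $\mean$ is ergodic, it suffices to show that $l$ and $r$ fix $c$ in $\lp^2(\mean)$.
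Passing to the opposite group interchanges left and right without changing $c$, so we need only treat $r$.
Fix $h \in G$ and put $\beta = c - r_h c$.
Then $|\beta| \le 1$ and $\mean(\beta^2) = 2\mean(\beta c)$, so our task is to prove that $\mean(\beta c) = 0$.

In $\lp^2(\mean)$ the vector $\beta$ is orthogonal to all vectors fixed by $r$.
Hence $\mean_g\, \ip{r_g\beta}{v}^2 = 0$ for every $v \in \lp^2(\mean)$, by Lemma~\ref{lem:wm}.
Given $n$, we can therefore choose $h_1,\dots,h_n \in G$, one after another, so that
\begin{equation}
\label{eq:orthogonal}
|\mean_g\, \beta(gh_i)\beta(gh_j)| \le 1/n \qquad (i \ne j).
\end{equation}

Put $u_g = l_g f \cdot l_g r_g f \in \lp^2(\mu)$.
The substitution $x \mapsto g^{-1}x$ in \eqref{eq:correlation} gives $c(g) = \ip{f}{u_g}$.
Since $u_{gh_i} = l_g ( l_{h_i} f \cdot r_g l_{h_i} r_{h_i} f )$, we have
\begin{equation*}
\ip{u_{gh_i}}{u_{gh_j}}
= \big\langle l_{h_i} f \cdot l_{h_j} f,\ r_g ( l_{h_i} r_{h_i} f \cdot l_{h_j} r_{h_j} f ) \big\rangle.
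\end{equation*}
As a function of $g$ this is a matrix coefficient of $r$.
By Lemma~\ref{lem:wm} it is equal in $\lp^2(\mean)$ to a constant $\gamma_{ij}$, and $|\gamma_{ij}| \le 1$.

Now let $w_g = \frac1n \sum_i \beta(gh_i) u_{gh_i}$.
Invariance of $\mean$ gives $\mean(\beta c) = \mean_g\, \ip{f}{w_g}$.
By the Cauchy--Schwarz inequality and \eqref{eq:orthogonal},
\begin{equation*}
\mean(\beta c)^2
\le \mean_g\, \|w_g\|^2
= \frac{1}{n^2} \sum_{i,j} \gamma_{ij}\, \mean_g\, \beta(gh_i)\beta(gh_j)
\le \frac{2}{n}.
\end{equation*}
Since $n$ was arbitrary, $\mean(\beta c) = 0$.
\end{proof}

To bound the constant from below we first consider a correlation in which one of the three functions has a special form.

\begin{definition}
A function on a system $Y$ is \define{split} if it is a finite sum of products $ab$, where $a,b \in \cont(Y)$ satisfy $a(gy) = a(y)$ and $b(yg) = b(y)$ for all $g \in G$ and $y \in Y$.
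\end{definition}

The split functions form an algebra containing the constants.

\begin{lemma}
\label{lem:split}
Let $\nu$ be an ergodic measure on a system $Y$, let $f : Y \to [0,1]$ be continuous, and for $\phi \in \cont(Y)$ put
\begin{equation*}
\Lambda(\phi) = \mean_g \int \phi(y) f(gy) f(yg) \intd\nu(y).
\end{equation*}
Then for every split function $z : Y \to [0,1]$ and every $\epsilon > 0$ we have
\begin{equation*}
\Lambda(z) \ge \epsilon^2 \Big( \int fz \intd\nu - 2\epsilon \Big).
\end{equation*}
\end{lemma}
\begin{proof}
Let $\mathscr{L}$, $\mathscr{R}$ and $\mathscr{C}$ be the $\sigma$-algebras of Borel sets whose indicators are fixed in $\lp^2(\nu)$ by $l$, by $r$ and by $g \mapsto l_g r_g$, respectively.
The conditional expectations on them are the projections onto the fixed vectors of these three representations.
Write $P = \condex{\cdot}{\mathscr{C}}$.
All integrals below are with respect to $\nu$.

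We first show that the three $\sigma$-algebras are independent.
Let $a \in \lp^\infty(\mathscr{L})$ and $b \in \lp^\infty(\mathscr{R})$.
Since $l$ and $r$ commute, both of them fix $\condex{a}{\mathscr{R}}$, which by ergodicity is the constant $\int a$.
Likewise $\condex{b}{\mathscr{L}} = \int b$.
Thus $\mathscr{L}$ and $\mathscr{R}$ are independent, and so
\begin{equation*}
\ip{l_g r_g(ab)}{ab} = \int (a \cdot r_g a)(b \cdot l_g b) = \ip{r_g a}{a} \ip{l_g b}{b}.
\end{equation*}
Applying Lemma~\ref{lem:wm} to each of the three matrix coefficients gives
\begin{equation*}
\|P(ab)\|^2 = \Big(\int a\Big)^2 \Big(\int b\Big)^2 = \Big(\int P(ab)\Big)^2.
\end{equation*}
Hence $P(ab)$ is the constant $\int a \int b$, which is the asserted independence.
It follows that
\begin{equation}
\label{eq:independence}
\ip{P\xi}{P\eta} = \ip{\xi}{\eta}
\quad\text{for } \xi \in \lp^2(\mathscr{L} \vee \mathscr{C}) \text{ and } \eta \in \lp^2(\mathscr{R} \vee \mathscr{C}).
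\end{equation}
Indeed, if $\xi = as$ and $\eta = bt$ with $s,t \in \lp^\infty(\mathscr{C})$, then both sides equal $\int a \int b \int st$, and such products span dense subspaces.

Put $p = \condex{f}{\mathscr{L} \vee \mathscr{C}}$ and $q = \condex{f}{\mathscr{R} \vee \mathscr{C}}$.
For a summand $ab$ of $z$ we have
\begin{equation*}
\int (ab)(y) f(gy) f(yg) \intd\nu(y) = \int (af)(gy)\, (bf)(yg) \intd\nu(y) = \ip{af}{l_g r_g(bf)}.
\end{equation*}
Lemma~\ref{lem:wm}, the tower property and \eqref{eq:independence} now give
\begin{equation*}
\Lambda(ab) = \ip{P(af)}{P(bf)} = \ip{P(ap)}{P(bq)} = \int ab\, pq.
\end{equation*}
By linearity $\Lambda(z) = \int zpq$.
Finally, integrate the pointwise inequality
\begin{equation*}
fz \le \epsilon^{-2} zpq + f \ind{\{p \le \epsilon\}} + f \ind{\{q \le \epsilon\}},
\end{equation*}
and use that $\int f \ind{\{p \le \epsilon\}} = \int p \ind{\{p \le \epsilon\}} \le \epsilon$ and that the same holds for $q$.
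\end{proof}

\begin{proposition}
\label{prop:positive}
We have $\mean(c) \ge \epsilon^4$, where $\epsilon = \frac14 \int f \intd\mu$.
\end{proposition}
\begin{proof}
We may assume that $\epsilon > 0$.
By an \define{extension} we mean a system $Y$ with an invariant measure $\nu$ and a continuous map $\theta : Y \to X$ that commutes with both actions and sends $\nu$ to $\mu$.
We write $f$ for $f \circ \theta$, noting that $c$ is the same whether computed in $X$ or in $Y$.
Let
\begin{equation*}
J = \sup \int (f - \epsilon) z \intd\nu,
\end{equation*}
the supremum being over all extensions and all split functions $z : Y \to [0,1]$.
Clearly $J \le 1$, and taking $Y = X$ and $z = 1$ shows that $J \ge 3\epsilon$.

Fix $\delta > 0$ and choose $Y,\nu,\theta,z$ for which the integral is at least $J - \delta$.
We may assume that $\nu$ is ergodic.
Indeed, the invariant measures on $Y$ that $\theta$ sends to $\mu$ form a compact, convex set, and by the Krein--Milman theorem we may take $\nu$ to be one of its extreme points.
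If $\nu$ is the average of two invariant measures, then $\theta$ sends both to $\mu$ because $\mu$ is ergodic, so both equal $\nu$.

By Lemma~\ref{lem:joining} the system $Y^3$, with the measure $\nu'$ and the map $(y_0,y_1,y_2) \mapsto \theta(y_0)$, is again an extension.
The function
\begin{equation*}
z'(y_0,y_1,y_2) = z(y_0) \big( 1 - f(y_1) f(y_2) \big)
\end{equation*}
takes values in $[0,1]$, and it is split by \eqref{eq:actions}.
Therefore, with $\Lambda$ as in Lemma~\ref{lem:split},
\begin{equation*}
J \ge \int (f(y_0) - \epsilon) z' \intd\nu' = \int (f - \epsilon) z \intd\nu - \Lambda(fz) + \epsilon \Lambda(z).
\end{equation*}
The first term on the right is at least $J - \delta$, and $\Lambda(fz) \le \Lambda(f) = \mean(c)$.
Since $\int fz \intd\nu \ge J - \delta \ge 3\epsilon - \delta$, Lemma~\ref{lem:split} gives $\Lambda(z) \ge \epsilon^2(\epsilon - \delta)$.
Thus $\mean(c) \ge \epsilon^3(\epsilon - \delta) - \delta$, and we let $\delta \to 0$.
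\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mean$ and $f_0 = f$ be given by Lemma~\ref{lem:fc}.
Choose compact sets $K_1 \subset K_2 \subset \cdots$ such that each compact subset of $G$ lies in one of them.

Suppose that $f_{n-1} \in \uc(G)$ takes values in $[0,1]$ and has $\mean(f_{n-1}) > 0$.
Let $c$ be the correlation \eqref{eq:correlation} of $f_{n-1}$ in the system $X = \Omega$ with $\mu = \mean$.
By Propositions~\ref{prop:constant} and~\ref{prop:positive},
\begin{equation*}
\mean(f_{n-1} c) = \mean(f_{n-1})\, \mean(c) > 0.
\end{equation*}
So $f_{n-1}c$ is not compactly supported, and there is $g_n \in G \setminus K_n$ with $f_{n-1}(g_n) > 0$ and $c(g_n) > 0$.
Define
\begin{equation*}
f_n(x) = f_{n-1}(x)\, f_{n-1}(g_n x)\, f_{n-1}(x g_n).
\end{equation*}
This function lies in $\uc(G)$, takes values in $[0,1]$ and has $\mean(f_n) = c(g_n) > 0$, so the construction continues.

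The sequence $g_n$ eventually leaves every compact set.
By induction on $n$, if $f_n(x) > 0$ then $f(\inc_\alpha x \dec_\beta) > 0$ for all disjoint $\alpha,\beta \subset \{1,\dots,n\}$.
Singling out the factor of largest index, we can write any element of $\fp(g_n)$ as $\inc_\alpha g_{m+1} \dec_\beta$ with $m \ge 0$ and disjoint $\alpha,\beta \subset \{1,\dots,m\}$.
Since $f_m(g_{m+1}) > 0$, the function $f$ is positive at this element, which therefore belongs to $S$.
\end{proof}

\end{document}
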